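\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{The threshold for clique-goodness of fans and generalized fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_k=K_1+kK_2$ be the fan with $k$ triangles. Chung and Lin (2025) proved that $F_k$ is $K_n$-good for $k\ge 27n^2$ and asked how far such bounds on $k$ can be lowered. The best published bound is still quadratic in $n$. In this paper, we determine the order of the threshold by showing that
$$r(K_n,F_k)=2k(n-1)+1$$
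for $k\ge Cn/\log n$, which is best possible apart from the constant $C$. More generally, for each fixed $h\ge2$ the generalized fan $K_1+kK_h$ is $K_n$-good for $k\ge C_h(n/\log n)^{h-1}$, which is best possible up to a polylogarithmic factor. For an arbitrary fixed graph $H$, we lower the known bound on $k$ for $K_1+kH$ by a factor $n^{1-o(1)}$. Moreover, uniformly in $k\geq 1$,
$$r(K_n,K_1+kK_h)\le hk(n-1)+(1+o(1))\frac{n^h}{(\log n)^{h-1}}.$$

\vskip 2mm
\noindent{\bf Keywords}: Ramsey number, Ramsey goodness, fan, independence number
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(G,F)$ of two graphs $G$ and $F$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ has a red copy of $G$ or a blue copy of $F$. Write $\chi(G)$ for the chromatic number of $G$, and $s(G)$ for the least size of a color class in a proper $\chi(G)$-coloring. Burr \cite{Burr} observed that every connected graph $F$ of order $|F|\ge s(G)$ satisfies
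\begin{equation}\label{lower}
r(G,F)\ge(\chi(G)-1)(|F|-1)+s(G),
\end{equation}
and $F$ is called \emph{$G$-good} when this bound is attained. For example, Chv\'atal \cite{Chv} proved that every tree is $K_n$-good.

Let $kH$ consist of $k$ disjoint copies of a graph $H$. The \emph{generalized fan} $K_1+kH$ arises from $kH$ by adding a vertex adjacent to all the others, and $F_k=K_1+kK_2$ is the \emph{fan}. Huang, Zhang, and Chen \cite{HZC} determined $r(G,F_k)$ for all large and sufficiently sparse connected graphs $G$. We consider the opposite end of the range, $G=K_n$, where two quite different kinds of behavior occur.

When $k$ is fixed, the fan behaves like a triangle. Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Kim \cite{Kim} showed that $r(K_n,K_3)$ has order $n^2/\log n$. The lower bound of Hefty, Horn, King, and Pfender \cite{HHKP} and the upper bound of Li and Rousseau \cite{LR}, which extends that of Shearer \cite{Sh}, give
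\begin{equation}\label{small}
\left(\frac12+o(1)\right)\frac{n^2}{\log n}\le r(K_n,K_3)\le r(K_n,F_k)\le(1+o(1))\frac{n^2}{\log n}.
\end{equation}
Li and Rousseau conjectured that the upper bound is asymptotically sharp.

When $k$ is large, the fan behaves like a tree. Li and Rousseau \cite{LR} proved that, for given $n$ and $H$, the graph $K_1+kH$ is $K_n$-good for all sufficiently large $k$. For $3\le n\le6$, the fan $F_k$ is $K_n$-good for $k\ge n$, see \cite{LR,SBB,ZC5,KOS}. For general $n$ the following results are available.

\begin{thm}[Chung and Lin \cite{CL}]\label{CL}
Let $H$ be a graph of order $h$. If $k\ge 53n\,r(K_n,H)/h$, then $K_1+kH$ is $K_n$-good. In particular, $F_k$ is $K_n$-good for $k\ge27n^2$.
\end{thm}

\begin{thm}[Zhang and Chen \cite{ZC}]\label{ZC}
Let $H$ be a graph of order $h$. If $k\ge 2n\,r(K_n,H)/h$, then $K_1+kH$ is $K_n$-good. Moreover, $F_k$ is $K_n$-good for $n\ge3$ and $k\ge(n^2-n-2)/2$.
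\end{thm}

Let $k_0(n,H)$ be the least positive integer such that $K_1+kH$ is $K_n$-good for all $k\ge k_0(n,H)$. Chung and Lin asked how far the bound in Theorem \ref{CL} can be improved. In this notation their question reads as follows.

\begin{pr}[Chung and Lin \cite{CL}]\label{prob}
How large is $k_0(n,H)$?
\end{pr}

Since $K_1+H\subseteq K_1+kH$, we always have
\begin{equation}\label{obstruction}
k_0(n,H)\ge\frac{r(K_n,K_1+H)-1}{|H|(n-1)}.
\end{equation}
By \eqref{small}, this gives $k_0(n,K_2)\ge(1/4+o(1))n/\log n$. Our first result shows that this obstruction, which comes from a single triangle, determines the order of the threshold.

\begin{thm}\label{fan}
There is a constant $C$ such that, if $n\ge2$ and $k\ge Cn/\log n$, then
$$r(K_n,F_k)=2k(n-1)+1.$$
Consequently, $k_0(n,K_2)=\Theta(n/\log n)$.
\end{thm}

This is the counterpart for fans of the theorem of Keevash, Long, and Skokan \cite{KLS}, who found the order of the threshold for $K_n$-goodness of cycles. It is the case $H=K_2$ and $\sigma=1/2$ of the following theorem.

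\begin{thm}\label{main}
Let $H$ be a graph of order $h\ge2$, let $z\in V(H)$, and let $\sigma>0$. There is a constant $C=C(h,\sigma)$ such that, if $n\ge2$ and
$$k\ge C\max\left\{\frac{r(K_n,H)}{\log n},\ n^{\sigma}\,r(K_n,H-z)\right\},$$
then
$$r(K_n,K_1+kH)=hk(n-1)+1.$$
\end{thm}

Thus $k_0(n,H)\le n^{o(1)}r(K_n,H)$ for every fixed $H$, which removes the factor $n$ from Theorems \ref{CL} and \ref{ZC} up to $n^{o(1)}$. For complete graphs we can say more. For fixed $s\ge3$, Brada\v{c} \cite{Br} and Li, Rousseau, and Zang \cite{LRZ} proved, respectively, the lower and the upper bound in
\begin{equation}\label{classical}
c_s\frac{n^{s-1}}{(\log n)^{2s-4}}\le r(K_n,K_s)\le(1+o(1))\frac{n^{s-1}}{(\log n)^{s-2}};
\end{equation}
the lower bound for $s=4$ is due to Mattheus and Verstraete \cite{MV}. Combining \eqref{obstruction}, \eqref{classical}, and Theorem \ref{main} with $\sigma=1/2$, we obtain the exponent in Problem \ref{prob} for every complete graph.

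\begin{cor}\label{clique}
For every $h\ge2$ there are positive constants $c$ and $C$ such that, for all $n\ge2$,
$$c\,\frac{n^{h-1}}{(\log n)^{2h-2}}\le k_0(n,K_h)\le C\,\frac{n^{h-1}}{(\log n)^{h-1}}.$$
\end{cor}

The recent preprints \cite{OAI} show that the exponent of $\log n$ in the upper bound of \eqref{classical} is sharp for $s\ge5$. With this input, $k_0(n,K_h)=n^{h-1}/(\log n)^{h-1+o(1)}$ for all $h\ge4$.

Our last result covers the values of $k$ below the threshold.

\begin{thm}\label{all}
Let $h\ge2$ be fixed. Then, as $n\to\infty$ and uniformly for all $k\ge1$,
$$r(K_n,K_1+kK_h)\le hk(n-1)+(1+o(1))\frac{n^h}{(\log n)^{h-1}}.$$
\end{thm}

For $h=2$, this extends the upper bound in \eqref{small} from fixed $k$ to all $k=o(n/\log n)$. Together with \eqref{lower} and \eqref{small}, it determines $r(K_n,F_k)$ within a factor $3+o(1)$ for every $k$. For fixed $k$ and $h\ge3$, it sharpens the bound $O(n^h/(\log n)^{h-1})$ of Dai and Lin \cite{DL}.

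Section \ref{sec2} collects the lemmas that we need. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{all} in Section \ref{sec4}.

We use the following notation. Graphs are finite and simple, and logarithms are natural. We write $e(G)$, $k_3(G)$, and $\alpha(G)$ for the number of edges, the number of triangles, and the independence number of $G$. The neighborhood of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a vertex set $U$, the number of nonadjacent pairs in $U$ is $\bar e(U)$, and $U$ is \emph{$H$-free} if the induced subgraph $G[U]$ has no subgraph isomorphic to $H$. If the vertices carry weights $p_v$, then $p(U)=\sum_{v\in U}p_v$. We always work with the blue graph of a coloring, so that $r(K_n,F)-1$ is the largest order of an $F$-free graph with independence number less than $n$. We also use the elementary bound $r(K_n,K_s)\le n^{s-1}$.

\section{Some Basic Lemmas}\label{sec2}

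We start with two classical results.

\begin{lem}[Hajnal and Szemer\'edi \cite{HS}]\label{HS}
If $h$ divides $|\Gamma|$ and $\Gamma$ has minimum degree at least $(1-1/h)|\Gamma|$, then $V(\Gamma)$ can be partitioned into copies of $K_h$.
\end{lem}

\begin{lem}[Freedman \cite{Fr}]\label{Fr}
Let $0=M_0,M_1,\ldots,M_s$ be a martingale. Suppose that each difference has absolute value at most $b$, and that the sum of the conditional variances of the differences is always at most $b$. Then $\Pr(\max_i|M_i|\ge x)\le2\exp(-x^2/(4b))$ for $0<x\le1$.
\end{lem}

Given weights $\lambda_v\ge0$ on the vertices of a graph, the \emph{hard-core distribution} chooses an independent set $I$ with probability proportional to $\prod_{v\in I}\lambda_v$. It satisfies
\begin{equation}\label{hc}
\Pr(v\in I)=\lambda_v\,\Pr(I\cap N[v]=\emptyset).
\end{equation}
The next lemma follows the local arguments of Alon \cite{Al} and of Davies, Jenssen, Perkins, and Roberts \cite{DJPR}.

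\begin{lem}\label{empty}
Let $I$ have a hard-core distribution on $\Gamma$, let $U\subseteq V(\Gamma)$, and let $X=|I\cap U|$.

\noindent(1) If $\lambda(N[v]\cap U)\le\epsilon<1$ for all $v\in U$, then $\Pr(X=0)\ge\exp(-\E X/(1-\epsilon))$.

\noindent(2) If $U=U_1\cup U_2$ and $\lambda(N[v]\cap U_i)\le1/2$ for $i=1,2$ and all $v\in U_i$, then $\Pr(X=0)\ge\exp(-5\E X)$.
\end{lem}

\begin{proof}
Given $I\setminus U$, the set $I\cap U$ has the hard-core distribution on an induced subgraph of $\Gamma[U]$. By Jensen's inequality we may therefore assume $U=V(\Gamma)$. Let $\Pi(s)$ be the sum of $\prod_{v\in I}(s\lambda_v)$ over all independent sets $I$. Then $\Pr(X=0)=1/\Pi(1)$ and $\log\Pi(s)\le s\lambda(U)$. By \eqref{hc} we have $\Pr(v\in I)\le\lambda_v$, and a second use of \eqref{hc} gives
$$\Pr(v\in I)\ge\lambda_v\bigl(1-\lambda(N[v])\bigr).$$
In case (1), it follows that $\E X\ge(1-\epsilon)\lambda(U)\ge(1-\epsilon)\log\Pi(1)$, as required.

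In case (2), assume $\lambda(U_1)\ge\lambda(U)/2$, and define $\Pi_1(s)$ in the same way for $\Gamma[U_1]$. The displayed inequality, applied to $\Gamma[U_1]$ with weights $s\lambda_v$, shows that $(\log\Pi_1)'(s)\ge\lambda(U_1)/2$ for $0<s\le1$. Thus $\log\Pi(1)\ge\log\Pi_1(1)\ge\lambda(U)/4\ge2\log\Pi(1/8)$. Hence
$$8^{-\E X}\le\E\,8^{-X}=\Pi(1/8)/\Pi(1)\le\Pi(1)^{-1/2},$$
and so $\log\Pi(1)\le5\E X$.
\end{proof}

As in the work of Kahn \cite{Ka}, we shall adjust the weights so as to prescribe certain probabilities. The following form of this idea suffices.

\begin{lem}\label{tune}
Let $V$ be a finite set and $\lambda_0>0$. For $v\in V$, let $\rho_v\ge0$, and let $f_v$ be a continuous real function on $[0,\lambda_0]^V$ that vanishes when $\lambda_v=0$. Then there is a $\lambda\in[0,\lambda_0]^V$ such that $f_v(\lambda)\le\rho_v$ for all $v$, with equality whenever $\lambda_v<\lambda_0$.
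\end{lem}

\begin{proof}
By Brouwer's theorem, the map $\lambda_v\mapsto\min\{\lambda_0,\max\{0,\lambda_v+\rho_v-f_v(\lambda)\}\}$ has a fixed point. At this point $f_v\le\rho_v$ if $\lambda_v>0$, and $f_v\ge\rho_v$ if $\lambda_v<\lambda_0$. If $\lambda_v=0$, then also $f_v=0\le\rho_v$.
\end{proof}

We also need a form of Tur\'an's theorem that is exact for disjoint copies of $K_t$ and improves when there are few triangles. Put
$$P(x)=\frac{15x-6x^2-x^3}{8}=1-\frac{(x-1)^2(x+8)}8.$$
For a positive integer $t$, define
$$\Phi_t(\Gamma)=a|\Gamma|-b\,e(\Gamma)-c\,k_3(\Gamma),\qquad\text{where}\quad a=P(1/t),\quad b=\frac3{2t^2}+\frac3{4t^3},\quad c=\frac3{4t^3}.$$
The coefficients are chosen so that $\Phi_t(K_j)=P(j/t)\le1$ for all $j\ge0$. Note that $a\le15/(8t)$.

\begin{lem}\label{turan}
Every graph $\Gamma$ satisfies $\alpha(\Gamma)\ge\Phi_t(\Gamma)$.
\end{lem}

\begin{proof}
We use induction on $|\Gamma|$, the graph with no vertices being trivial. Let $v$ have minimum degree, and let $j=|N[v]|$. If $j>2t$, then $\Phi_t(\Gamma)-\Phi_t(\Gamma-v)\le a-2tb\le0$, and we are done. Assume $j\le2t$, and let $\mu=\bar e(N[v])$. At least $j(j-1)-\bigl(\binom j2-\mu\bigr)=\binom j2+\mu$ edges meet $N[v]$, and at least $\binom j3-2t\mu$ triangles lie in $N[v]$. Since $b\ge2tc$, deleting $N[v]$ lowers $\Phi_t$ by at most $\Phi_t(K_j)\le1$. It lowers $\alpha$ by at least $1$.
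\end{proof}

The last lemma is our main tool. It produces a random vertex set that avoids a given set of edges, while the other edges and the triangles appear hardly more often than under independent sampling. The idea of compensating for deleted vertices by raising the weights of the survivors, under the control of an entropy, goes back to Johansson \cite{Jo}. Sequential versions were used by Martinsson \cite{Ma} and, with capped weights, by Brada\v{c}, Fox, Steiner, Sudakov, and Zhang \cite{BFSSZ}. For an exact Ramsey number we need the additional conclusions (2) and (3).

\begin{lem}\label{sample}
Let $0<\epsilon\le10^{-3}$ and $A>0$ be fixed, and let $m$ be sufficiently large. Let $\Gamma$ be a graph of order at most $m^A$ with vertex weights $p_v>0$. Suppose that $V(\Gamma)$ is partitioned into linearly ordered parts, called singletons and blocks. Some edges between different parts are called arcs and are directed from the earlier part to the later one. Let $N^-(v)$ and $N^+(v)$ be the in- and out-neighborhoods of $v$. Assume the following.

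\noindent(i) Every vertex $v$ satisfies $p(N^-(v)),\,p(N^+(v))\le10^{-6}\epsilon\log m$.

\noindent(ii) Every arc $x\to v$ satisfies $p(N^+(x)\cap N(v))\le m^{-0.9}$.

\noindent(iii) For every singleton $\{v\}$, either $p_v\le m^{-0.9}$, or $p_v=0.99$ and $N^-(v)=\emptyset$.

\noindent(iv) For every block $T$ and every vertex $v$,
$$1/2\le p(T)\le1,\qquad p(T\cap N^-(v))\le\epsilon,\qquad p(T\cap N^+(v))\le m^{-0.09}.$$
Then there is a random set $J$, which spans no arc and has at most one vertex in each part, such that:

\noindent(1) $\Pr(v\in J)\ge p_v$ for every singleton $\{v\}$;

\noindent(2) $\Pr(U\subseteq J)\le(1+20\epsilon)\prod_{v\in U}p_v$ for every clique $U$ with $|U|\le3$;

\noindent(3) there are independent events $E_T$ with $\Pr(E_T)=p(T)$, one for each block $T$, such that with probability at least $1-\exp(-m^{0.05})$ the set $J$ meets exactly those blocks $T$ for which $E_T$ occurs.
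\end{lem}

\begin{proof}
Write $\gamma(u,v)=p(N^-(u)\cap N^-(v))$. By (i) and (ii), every vertex $v$ satisfies
$$\sum_{u\in N(v)}p_u\gamma(u,v)=\sum_{x\in N^-(v)}p_x\,p(N^+(x)\cap N(v))\le m^{-0.9}\log m.$$
So the neighbors $u$ of $v$ with $\gamma(u,v)>m^{-0.4}$ have total weight at most $m^{-0.4}$. Turn all such edges $uv$ between different parts into arcs as well. From now on $N^\pm$ and $\gamma$ refer to the enlarged set of arcs. The bounds on neighborhoods in (i) and (iv) increase by at most $m^{-0.4}$, condition (iii) is unaffected, and each $\gamma(u,v)$ increases by at most $2m^{-0.4}$. Hence
\begin{equation}\label{gamma}
\gamma(u,v)\le3m^{-0.4}\qquad\text{and}\qquad\sum_{x\in N^-(v)}p_x\gamma(x,v)\le m^{-0.3}.
\end{equation}
Here the first bound holds for each edge $uv$ between different parts that is not an arc, and the second for each vertex $v$.

Put $\theta=m^{0.001}$. We start with weights $w_v=(1+\epsilon)p_v$ and process the parts in order. The process \emph{fails}, and nothing changes afterwards, as soon as some unprocessed block $T$ has
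\begin{equation}\label{fail}
w(T)<p(T)\qquad\text{or}\qquad w(T\cap N^-(v))>2\epsilon\ \text{ for some }v.
\end{equation}
Otherwise, let $T$ be the next part. If $T=\{x\}$ is a singleton, we put $x$ into $J$ with probability $w_x$. If $T$ is a block, we reveal $E_T$, and if it occurs we put one vertex of $T$ into $J$, chosen with probability proportional to $w$. In both cases, $x\in T$ is picked with some probability $\pi_x\le w_x$.

For $v$ in a later part, let $q_v=\pi(T\cap N^-(v))$. Set $\hat w_v=w_v/(1-q_v)$ if this is at most $\theta p_v$, and $\hat w_v=0$ otherwise. The new weight $w'_v$ is $0$ if a vertex of $N^-(v)$ was picked, and $\hat w_v$ otherwise. Thus $J$ spans no arc, and every nonzero weight $w_v$ lies between $p_v$ and $\theta p_v$. Moreover, $q_v\le2\epsilon$ if $T$ is a block, and $q_v\le0.995$ in all cases by (iii).

Let $U$ consist of at most three vertices in later parts. Given the past, the probability that no in-neighbor of $U$ is picked from $T$ is at most
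$$1-\sum_{v\in U}q_v+\sum_{\{u,v\}\subseteq U}\pi(T\cap N^-(u)\cap N^-(v)).$$
Since $1-\sum q_v\le\prod(1-q_v)$ and $\hat w_v\le w_v/(1-q_v)\le200w_v$, the conditional expectation satisfies
\begin{equation}\label{product}
\E\prod_{v\in U}w'_v\le\Bigl(1+200^3\,\theta\sum_{\{u,v\}\subseteq U}p(T\cap N^-(u)\cap N^-(v))\Bigr)\prod_{v\in U}w_v.
\end{equation}
In particular, each $w_v$ is a supermartingale.

We first prove (2). We may assume that the vertices of the clique $U$ lie in different parts and span no arc. Consider the product over $v\in U$ whose factor is $w_v$ while $v$ is unprocessed, and the indicator of $v\in J$ afterwards. By \eqref{gamma} and \eqref{product}, the steps whose part misses $U$ together multiply its expectation by at most $1+o(1)$. In a step whose part meets $U$, we have $q_v\le2\epsilon$ for all later $v\in U$; indeed $q_v=0$ if the part is a singleton. Such a step contributes a factor at most $(1-2\epsilon)^{-2}$. Since $(1+o(1))(1+\epsilon)^3(1-2\epsilon)^{-6}\le1+20\epsilon$, we obtain (2).

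For an unprocessed vertex $v$, let $W_v$ be the current weight of its unprocessed in-neighbors, and put
$$\Psi_v=\frac{w_v}{\log\theta}\left(\log\frac{\theta p_v}{w_v}-200W_v\right),$$
with $\Psi_v=0$ if $w_v=0$. Then $\Psi_v\le w_v$ at all times, and initially $\Psi_v\ge(1+\epsilon/2)p_v$ by (i).

\begin{claim}\label{drift}
Up to any time before $v$ is processed, the conditional expected changes of $\Psi_v$ sum to at least $-o(p_v)$.
\end{claim}

\begin{proof}
Consider the step for a part $T$, and assume $w_v>0$. The conditional expectation of $w'_v\log(\theta p_v/w'_v)$ is at least $w_v\log(\theta p_v(1-q_v)/w_v)$. Indeed, equality holds if $\hat w_v>0$, and the latter quantity is negative if $\hat w_v=0$. So the expected loss in $w_v\log(\theta p_v/w_v)$ is at most
$$-w_v\log(1-q_v)\le200w_vq_v\le200w_v\,w(T\cap N^-(v)).$$
This is offset by the removal of $T$ from the sum $W_v$. To each remaining product $w_xw_v$ with $x\to v$ we apply \eqref{product}. Over all steps, the resulting loss is $O(\theta^3)\,p_v\sum_{x\to v}p_x\gamma(x,v)$, which is $o(p_v)$ by \eqref{gamma}.
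\end{proof}

\begin{claim}\label{nofail}
The process fails with probability at most $\exp(-m^{0.05})$.
\end{claim}

\begin{proof}
Let $U$ be a subset of a block, and follow $w(U)$ or $\Psi(U)$ until this block is processed. Compare its value after a vertex $x$ is picked with the value it would take if nothing were picked. Only terms involving a vertex of $N^+(x)$ differ. So the difference is at most $\theta^3\beta(x)$ in absolute value, where
$$\beta(x)=p(U\cap N^+(x))+\sum_{u\in N^+(x)}p_u\,p(U\cap N^+(u)).$$
By (i) and (iv), we have $\beta(x)\le m^{-0.09}\log m$ and $\sum_xp_x\beta(x)\le\log^2m$. Subtract the conditional expected changes to get a martingale. Its differences are at most $2\theta^3\max_x\beta(x)\le m^{-0.08}$ in absolute value, and its conditional variances sum to at most $\sum_x\theta p_x\cdot\theta^6\beta(x)^2\le m^{-0.08}$. By Lemma \ref{Fr}, it stays within $\epsilon/10$ of its initial value with probability at least $1-\exp(-m^{0.07})$.

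Apply this to $\Psi(T)$ and to $w(T\cap N^-(v))$ for all blocks $T$ and vertices $v$. With probability at least $1-\exp(-m^{0.05})$, every unprocessed block $T$ always satisfies, by Claim \ref{drift},
$$w(T)\ge\Psi(T)\ge(1+\epsilon/2-o(1))\,p(T)-\epsilon/10\ge p(T),$$
and also $w(T\cap N^-(v))\le(1+\epsilon)(\epsilon+m^{-0.4})+\epsilon/10\le2\epsilon$. Then \eqref{fail} never occurs.
\end{proof}

Claim \ref{nofail} gives (3). Finally, let $\{v\}$ be a singleton, and evaluate $\Psi_v$ just before its step, or at the time of failure if that is earlier. By Claims \ref{drift} and \ref{nofail},
$$\Pr(v\in J)\ge\E\Psi_v-\theta p_v\exp(-m^{0.05})\ge(1+\epsilon/2-o(1))\,p_v\ge p_v.$$
This proves (1), and hence the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

By \eqref{lower}, only the upper bound needs a proof. Put
$$L=hk,\qquad N=L(n-1)+1,\qquad\ell=r(K_n,H),\qquad m=n^\sigma,\qquad\zeta=\frac1{100h},\qquad\delta=\frac{\zeta}{100}.$$
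We choose constants in the following order: an integer $j_0$ that is large in terms of $h$, then a small $\eta>0$, then a large $n_0$, and finally a large $C$. In this section the constants in $O(\cdot)$ depend only on $h$, and $o(\cdot)$ refers to $n\to\infty$.

By Theorem \ref{ZC}, we may assume $L<2n\ell\le2n^h$. Since $L\ge C\ell/\log n$, this forces $n\ge n_0$. The hypothesis on $k$ now gives
\begin{equation}\label{par}
\ell\le\eta L\log m,\qquad1\le r(K_n,H-z)\le L/m,\qquad2N\le n^{h+2}.
\end{equation}
Suppose that $G$ is a $(K_1+kH)$-free graph of order $N$ with $\alpha(G)<n$. We shall show that $L\alpha(G)\ge N-o(1)$, which is a contradiction.

The plan is as follows. First, we compare $G$ with a disjoint union of copies of $K_L$ and measure how far it is from such a graph. Second, we use Lemma \ref{sample} to choose about a $t/L$ fraction of the vertices, where $t$ is a large constant. Third, we apply Lemma \ref{turan} to the chosen vertices. For a disjoint union of copies of $K_L$ this loses nothing. In general, we shall gain a fixed multiple of the distance from such a graph, while the errors add up to a much smaller multiple of it.

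\vskip 2mm
Choose a family of disjoint nonempty vertex sets $K$, called \emph{clusters}, that maximizes
$$\sum_K\Bigl(\delta L\bigl(|K|-(1-\zeta)L\bigr)-\bar e(K)\Bigr).$$
The family may be empty. Let $R$ be the set of vertices in no cluster. For $u$ in a cluster $K$, put
$$\bar d(u)=|K\setminus N[u]|\qquad\text{and}\qquad g(u)=L-|K\cap N[u]|.$$
The sum cannot be increased by removing a cluster or one of its vertices, by adding a vertex of $R$ to a cluster, or by adding a new cluster. Therefore:

\vskip 1mm
\noindent(C1) every cluster $K$ has $|K|\ge(1-\zeta)L$, and every $u\in K$ has $\bar d(u)\le\delta L$, so that $g(u)\le(\zeta+\delta)L$;

\noindent(C2) every vertex of $R$ has at least $\delta L$ non-neighbors in every cluster;

\noindent(C3) every $W\subseteq R$ satisfies $\bar e(W)\ge\delta L(|W|-(1-\zeta)L)$.

\begin{claim}\label{core}
For each vertex $u$ there is a partition $N[u]=Q(u)\cup Z(u)$ such that $u\in Q(u)$, $|Q(u)|\le L$, and $Z(u)$ is $H$-free. If $u$ lies in a cluster $K$, then in addition $K\cap N[u]\subseteq Q(u)$, and for each $v\in Z(u)$ the set $K\cap N(v)$ can be made $K_{h-1}$-free by deleting at most $hg(u)+\bar d(u)+1$ vertices.
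\end{claim}

\begin{proof}
There are at most $k-1$ disjoint copies of $H$ in $N(u)$. If $u\in R$, let $Q(u)$ consist of $u$ and the vertices of a maximal family of such copies.

Now let $u\in K$ and $W=K\cap N(u)$, so that $|W|=L-1-g(u)$. Call a copy of $K_h$ in $N(u)$ \emph{crossing} if exactly one of its vertices is outside $W$. Take any $i$ disjoint crossing copies, where $0\le i\le\max\{0,g(u)+1\}$. By (C1), at least $L/2$ vertices of $W$ remain, and each has at most $\delta L$ non-neighbors among them. By Lemma \ref{HS}, all but at most $h-1$ of them can be partitioned into copies of $K_h$. Altogether we cover at least $L-h+i-g(u)$ vertices of $N(u)$ by disjoint copies of $K_h$. This number is at most $L-h$, so $i\le g(u)$. It follows that $g(u)\ge0$ and that there are at most $g(u)$ disjoint crossing copies.

Start with a maximal family of disjoint crossing copies, cover the rest of $W$ as above, and extend the result to a maximal family of disjoint copies of $H$ in $N(u)$. Let $Q(u)$ consist of $u$, $W$, and the vertices of this family. Then $|Q(u)|\le1+(h-1)+h(k-1)=L$, and $Z(u)$ is $H$-free. If $v\in Z(u)$, then its neighbors in $W$ outside the chosen crossing copies span no $K_{h-1}$, by maximality. The other vertices of $K\cap N(v)$ number at most $(h-1)g(u)+\bar d(u)+1$.
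\end{proof}

Since $Z(u)$ is $H$-free and $\alpha(G)<n$, it follows from \eqref{par} that
\begin{equation}\label{sparse}
|Z(u)|\le\ell\qquad\text{and}\qquad|N[v]\cap Z(u)|\le r(K_n,H-z)\le L/m\quad\text{for all }v\in Z(u).
\end{equation}
For $u$ in a cluster $K$, Claim \ref{core} also gives
\begin{equation}\label{size}
|Q(u)\setminus K|\le g(u)\qquad\text{and}\qquad L-g(u)\le|K|\le L+\bar d(u).
\end{equation}
Define
$$\bar e=\sum_K\bar e(K),\qquad D=\frac1L\sum_{u\notin R}g(u),\qquad\tau(u)=\sum_{v\in Q(u)}|Q(u)\cap Q(v)|,\qquad\Lambda=\sum_{u\in V(G)}\left(1-\frac{\tau(u)}{L^2}\right).$$
The quantity $\Lambda\ge0$ measures the shortage of triangles, from which Lemma \ref{turan} will profit.

\begin{claim}\label{slack}
$\Lambda\ge\delta^2(|R|+D)-2\bar e/L$.
\end{claim}

\begin{proof}
Fix $u$ and write $W=Q(u)$. Then
\begin{equation}\label{def}
L^2-\tau(u)=L(L-|W|)+\sum_{v\in W}\bigl(L-|W\cap Q(v)|\bigr),
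\end{equation}
and all the terms are nonnegative.

\vskip 2mm
\noindent\textbf{Case 1.} $u\in R$.
\vskip 2mm

We show that \eqref{def} is at least $\delta^2L^2$. Suppose first that $|W\cap K|\ge L/2$ for some cluster $K$. By (C2), $|K\setminus W|\ge\delta L$. Each vertex of $K\setminus W$ is adjacent to at least $L/3$ vertices $v\in W\cap K$, and it lies in $Q(v)\setminus W$ for each of them. So \eqref{def} is at least $\delta L^2/3$.

Otherwise, each $v\in W\setminus R$ has $|W\cap Q(v)|\le L/2+g(v)\le2L/3$, and \eqref{def} is at least $(L-|W\cap R|)L/3$. This is enough if $|W\cap R|\le(1-\zeta/2)L$. If $|W\cap R|$ is larger, then \eqref{def} is at least $2\bar e(W\cap R)\ge\delta\zeta L^2$ by (C3).

\vskip 2mm
\noindent\textbf{Case 2.} $u$ lies in a cluster $K$.
\vskip 2mm

Each $v\in W\setminus K$ satisfies $L-|W\cap Q(v)|\ge\delta L-\bar d(u)$. If $v\in R$, this follows from (C2). If $v$ lies in another cluster, it follows from $|W\cap Q(v)|\le g(u)+g(v)\le L/2$. Since $L-|W|+|W\setminus K|=g(u)$, we get
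$$L^2-\tau(u)\ge g(u)\bigl(\delta L-\bar d(u)\bigr)\ge\delta Lg(u)-L\bar d(u).$$

Dividing by $L^2$ and summing over all $u$ proves the claim.
\end{proof}

The missing edges inside clusters will be paid for by an independent set that has several vertices in each cluster it meets.

\begin{claim}\label{pairs}
There are an independent set $Y\subseteq V(G)\setminus R$, meeting no cluster in exactly one vertex, and a set $B_0\subseteq V(G)$ such that
$$\bar e\le40\delta L^2|Y|,\qquad|B_0|\le20L|Y|,$$
and, for every cluster $K$, each $K_h$-free subset of $K\setminus B_0$ has at most $4hLm^{-0.1}$ vertices.
\end{claim}

\begin{proof}
Let $\lambda_0=m/(2L)$ and $\mu=m^{-1.5}$. Given weights $\lambda_v\in[0,\lambda_0]$, choose an independent set $I$ of $G-R$ with probability proportional to $\mu^{i(I)}\prod_{v\in I}\lambda_v$, where $i(I)$ is the number of clusters that $I$ meets. Note that $\mu^{i(I)}$ is the probability that $I$ lies in a random union of clusters, each taken independently with probability $\mu$. Hence the law of $I$ is a mixture of hard-core distributions with weights at most $\lambda_0$. This remains true if we condition on $I$ avoiding a given set.

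Obtain $I'$ from $I$ by deleting each vertex that is the only vertex of $I$ in its cluster. Put
$$\rho_v=\min\left\{\frac{m^{0.1}\,\bar d(v)}{L^2},\ \frac1{20L}\right\},$$
and fix the weights given by Lemma \ref{tune} for $f_v=\Pr(v\in I')$. Call $v$ \emph{saturated} if $\lambda_v=\lambda_0$. Since $\Pr(v\in I\setminus I')\le\mu\lambda_0$, every vertex satisfies $\Pr(v\in I)\le1/(10L)$.

Let $u$ and $v$ be nonadjacent saturated vertices in a cluster $K$. The set $K\cup Q(u)\cup Q(v)$ has at most $2L$ vertices, so $I$ avoids it with probability at least $4/5$. Given this event, the expected size of $I\cap(Z(u)\cup Z(v))$ is at most $\ell/(4L)$. By \eqref{sparse}, Lemma \ref{empty}(2) applies to each distribution in the mixture, with $U_1=Z(u)$ and $U_2=Z(v)$. So Jensen's inequality and \eqref{par} give
$$\Pr(I\cap K=\{u,v\})=\mu\lambda_0^2\,\Pr\bigl(I\cap(K\cup N(u)\cup N(v))=\emptyset\bigr)\ge\frac{m^{0.5}}{5L^2}\exp\left(-\frac{5\ell}{4L}\right)\ge\frac{m^{0.4}}{L^2}.$$
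For fixed $v$ these events are disjoint, and their probabilities sum to at most $\rho_v$. Thus a saturated vertex $v$ has at most $\min\{\bar d(v)/2,\,Lm^{-0.1}\}$ saturated non-neighbors in its cluster.

Let $V_0$ be the set of unsaturated vertices, and let $Y$ be an outcome of $I'$ with $|Y|\ge\E|I'|\ge\rho(V_0)$. At most $\bar e/2$ of the pairs counted by $\bar e$ consist of two saturated vertices. Moreover, $\bar d(v)\le20\delta L^2\rho_v$ by (C1). Therefore
$$\bar e\le2\sum_{v\in V_0}\bar d(v)\le40\delta L^2|Y|.$$
Let $B_0=\{v\in V_0:\bar d(v)\ge Lm^{-0.1}\}$. Each $v\in B_0$ has $\rho_v=1/(20L)$, so $|B_0|\le20L|Y|$. Finally, split $K\setminus B_0$ into its saturated and its unsaturated vertices. Each vertex has at most $Lm^{-0.1}$ non-neighbors in its own class. By the greedy algorithm, a $K_h$-free set has at most $(h-1)(Lm^{-0.1}+1)\le 2hLm^{-0.1}$ vertices in each class.
\end{proof}

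We measure the distance of $G$ from a disjoint union of copies of $K_L$ by
$$\Xi=|R|+D+L|Y|.$$
For $u\notin R$, let $\xi(u)=(g(u)+\bar d(u))/L$. By Claim \ref{pairs},
$$\sum_{j\ge0}2^{-j}\,\bigl|\{u:\xi(u)>2^{-j}\}\bigr|\le2\sum_{u\notin R}\xi(u)=2D+4\bar e/L\le2\Xi.$$
So we can fix $t=2^j$ with $j_0\le j<2j_0$ such that the set $B_1=\{u\notin R:\xi(u)>1/t\}$ satisfies $|B_1|\le2t\,\Xi/j_0$.

Delete $B_0\cup B_1$ from each cluster $K$. If fewer than $L/2$ vertices remain, discard the cluster. If more than $L$ remain, keep only $L$ of them. We call the resulting sets $K'$ \emph{reduced clusters}, and we write $\kappa=\kappa(K')=|K'|/L\in[1/2,1]$. Let $S$ be the set of vertices in no reduced cluster.

A discarded cluster has at least a third of its vertices in $B_0\cup B_1$. By \eqref{size} and (C1), the positive parts of $|K|-L$ sum to at most $2\bar e/L$, and the positive parts of $L-|K|$ sum to at most $2D$. Hence $|S|+\sum_{K'}(L-|K'|)=O(\Xi+|B_1|)$, and so
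\begin{equation}\label{error}
\frac1t\left(|S|+L\sum_{K'}(1-\kappa)+\frac{\bar e}L\right)=O(\Xi/j_0).
\end{equation}

We now set up Lemma \ref{sample}. Split each $K'$ into $t$ blocks whose sizes differ by at most one, in such a way that
\begin{equation}\label{split}
|N(v)\cap T|\le|N(v)\cap K'|/t+L^{2/3}
\end{equation}
for each of these blocks $T$ and each vertex $v$. A random split has this property, by \eqref{par} and Hoeffding's inequality for the hypergeometric distribution. Put $p_v=\kappa/|T|$ for $v\in T$, so that $p(T)=\kappa$. Each $v\in S$ forms a singleton with $p_v=t/L$. Thus $p_v=(1+o(1))t/L$ for all $v\in V(G)$.

Let $B_2$ be the set of vertices that lie in $Z(y)$ for more than $1000\ell/L$ vertices $y\in Y$. By \eqref{sparse}, $|B_2|\le L|Y|/1000$. Form $\Gamma$ from $G$ by adding, for each $y\in Y$, a new vertex $y'$ adjacent to $Z(y)\setminus B_2$. It forms a singleton with $p_{y'}=0.99$. Put these new singletons first, and all the other parts after them in a uniformly random order. The arcs are the edges at the new vertices, together with the edges $uv$ of $G$ such that $v\in Z(u)$ and the part of $u$ precedes that of $v$.

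\begin{claim}\label{check}
For every such order, the hypotheses of Lemma \ref{sample} hold with $\epsilon=2h/t$ and $A=(h+2)/\sigma$.
\end{claim}

\begin{proof}
The graph $G$ has maximum degree at most $L+\ell$. By \eqref{par} and the choice of $\eta$,
$$p(N^\pm(v))\le\frac{2t(L+\ell)}L+\frac{1000\ell}L\le2t+(2t+1000)\eta\log m\le10^{-6}\epsilon\log m.$$
This is (i). Every out-neighborhood lies in some $Z(u)$, so (ii) follows from \eqref{sparse}. Condition (iii) holds because $L\ge m$.

Let $T\subseteq K'$ be a block. Every $Z(u)$ is $K_h$-free, so Claim \ref{pairs} gives $p(T\cap N^+(v))\le8htm^{-0.1}\le m^{-0.09}$. If $T\cap N^-(v)\ne\emptyset$, then $v\in Z(u)$ for some $u\in K'$, and $\xi(u)\le1/t$. By Claims \ref{core} and \ref{pairs},
$$|N(v)\cap K'|\le hL/t+1+4hLm^{-0.1}.$$
Now \eqref{split} gives $p(T\cap N^-(v))\le h/t+o(1)\le\epsilon$. This proves (iv).
\end{proof}

Let $J$ be the random set given by Lemma \ref{sample}, and let $J_0=J\cap V(G)$. The expectations below are taken over both the order and $J$.

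\begin{claim}\label{count}
$L\,\E\Phi_t(G[J_0])\ge N+\dfrac\Lambda8-\dfrac{9\bar e}{4L}-O(\Xi/j_0)-o(1)$.
\end{claim}

\begin{proof}
Let $e^*$ and $k_3^*$ count the edges and the triangles of $G[J_0]$ that do not lie within one reduced cluster. Since adding edges can only lower $\Phi_t$,
\begin{equation}\label{parts}
\Phi_t(G[J_0])\ge\sum_{K'}P\bigl(|J\cap K'|/t\bigr)+a|J\cap S|-be^*-ck_3^*.
\end{equation}
By Lemma \ref{sample}(3), outside an event of probability at most $\exp(-m^{0.05})$, each $|J\cap K'|$ equals a binomial variable with parameters $t$ and $\kappa$. On $[0,1]$ we have $0\le P\le1$ and $P''\ge-9/4$. Hence Taylor's formula gives
$$\E\sum_{K'}P\bigl(|J\cap K'|/t\bigr)\ge\sum_{K'}\left(P(\kappa)-\frac{9(1-\kappa)}{8t}\right)-o(1/L).$$

For the other terms, put
$$X_1=\frac NL-\sum_{K'}\kappa,\qquad X_2=\frac NL-\sum_{K'}\kappa^2+\frac{2\bar e}{L^2},\qquad X_3=\frac{N-\Lambda}L-\sum_{K'}\kappa^3+\frac{6\bar e}{L^2}.$$
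Since $X_1=|S|/L$, Lemma \ref{sample}(1) gives $a\,\E|J\cap S|\ge(1-O(1/t))\frac{15}8X_1$.

The set $J$ spans no arc. So if $uv$ is an edge of $G[J_0]$ and $u$ precedes $v$, then $v\in Q(u)$. There are at most $NL$ ordered pairs $(u,v)$ with $v\in Q(u)$, where we allow $u=v$. At least $|K'|^2-2\bar e(K')$ of them lie within $K'$. Thus at most $L^2X_2$ of them lie within no reduced cluster. Two given parts are in a given order with probability $1/2$, so Lemma \ref{sample}(2) yields
$$b\,\E e^*\le(1+O(1/t))\,\frac3{2t^2}\cdot\frac12\cdot\frac{t^2}{L^2}\cdot L^2X_2=(1+O(1/t))\,\frac34X_2.$$

Similarly, if $u,v,x$ form a triangle of $G[J_0]$ and occur in this order, then $v\in Q(u)$ and $x\in Q(u)\cap Q(v)$. Allowing repetitions, there are $\sum_u\tau(u)=L^2(N-\Lambda)$ triples with these two properties. At least $|K'|^3-6L\bar e(K')$ of them lie within $K'$, so at most $L^3X_3$ of them lie within no reduced cluster. Therefore
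$$c\,\E k_3^*\le(1+O(1/t))\,\frac3{4t^3}\cdot\frac16\cdot\frac{t^3}{L^3}\cdot L^3X_3=(1+O(1/t))\,\frac18X_3.$$

Each $X_i$ lies between $0$ and $|S|/L+2\sum_{K'}(1-\kappa)+6\bar e/L^2$. So by \eqref{error}, all the terms with a factor $1/t$ add up to $O(\Xi/(j_0L))$. The main terms in the expectation of \eqref{parts} add up to
$$\sum_{K'}P(\kappa)+\frac{15}8X_1-\frac34X_2-\frac18X_3=\frac NL+\frac\Lambda{8L}-\frac{9\bar e}{4L^2},$$
and the claim follows.
\end{proof}

It remains to bring in $Y$. Let $B=B_2\cup\bigcup_{y\in Y}Q(y)$. The set $Y$ meets at most $|Y|/2$ clusters, so (C1) and \eqref{size} give
$$|B|\le\left(\frac1{1000}+\frac{1+\delta}2+\zeta+\delta\right)L|Y|\le0.51L|Y|.$$
Deleting a vertex lowers $\Phi_t$ by at most $a\le15/(8t)$. By Lemma \ref{sample}(2),
$$a\,\E|J_0\cap B|\le(1+O(1/t))\,\frac{15}8\cdot0.51|Y|\le0.97|Y|.$$

Let $Y_0=\{y\in Y:y'\in J\}$. Then $Y_0\subseteq B$, and $\E|Y_0|\ge0.99|Y|$ by Lemma \ref{sample}(1). No vertex $v\in J_0\setminus B$ is adjacent to a vertex $y\in Y_0$, since otherwise $v\in Z(y)\setminus B_2$ and $J$ would span the arc $y'\to v$. Hence Lemma \ref{turan} gives
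$$\alpha(G)\ge\E\bigl(|Y_0|+\Phi_t(G[J_0\setminus B])\bigr)\ge\E\Phi_t(G[J_0])+0.02|Y|.$$
By Claim \ref{pairs}, $5\bar e/(2L)\le100\delta L|Y|\le0.01L|Y|$. Using Claims \ref{slack} and \ref{count}, we conclude that
\begin{align*}
L\alpha(G)&\ge N+\frac{\delta^2}8(|R|+D)-\frac{5\bar e}{2L}+0.02L|Y|-O(\Xi/j_0)-o(1)\\
&\ge N+\frac{\delta^2}8\,\Xi-O(\Xi/j_0)-o(1).
\end{align*}
Since $j_0$ is large in terms of $h$, this gives $L\alpha(G)\ge N-o(1)>L(n-1)$, contrary to $\alpha(G)<n$. Theorem \ref{main} is proved. \hfill$\blacksquare$

\section{Proof of Theorem \ref{all}}\label{sec4}

Fix $0<\epsilon<1/4$, and let $n$ be large in terms of $h$ and $\epsilon$. Let $G$ be a $(K_1+kK_h)$-free graph with $\alpha(G)<n$. Put
$$L=hk,\qquad\ell=(1+\epsilon)\frac{n^{h-1}}{(\log n)^{h-2}},\qquad y=\frac{(1-2\epsilon)\log n}{\ell},\qquad\rho=\frac1{L+1/y},\qquad\lambda_0=\frac{\epsilon}{n^{h-2}}.$$
Then $\rho/(1-L\rho)=y$. Moreover, $r(K_n,K_h)\le\ell$; this follows from \eqref{classical} for $h\ge3$ and is trivial for $h=2$.

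For a vertex $u$, let $Q(u)$ consist of $u$ and the vertices of a maximal family of disjoint copies of $K_h$ in $N(u)$, and let $Z(u)=N(u)\setminus Q(u)$. Then $|Q(u)|\le L$. Since $Z(u)$ is $K_h$-free, we have $|Z(u)|\le\ell$ and $|N[v]\cap Z(u)|\le r(K_n,K_{h-1})\le n^{h-2}$ for all $v\in Z(u)$.

By Lemma \ref{tune}, there is a hard-core distribution on $G$ with weights at most $\lambda_0$ such that $\Pr(v\in I)\le\rho$ for all $v$, with equality whenever $\lambda_v<\lambda_0$. Suppose that $\lambda_u=\lambda_0$ for some $u$. The set $I$ avoids $Q(u)$ with probability at least $1-L\rho$. Given this event, $I$ has the hard-core distribution on $G-Q(u)$, and the expected size of $I\cap Z(u)$ is at most $\ell y=(1-2\epsilon)\log n$. By \eqref{hc} and Lemma \ref{empty}(1),
$$\rho\ge\Pr(u\in I)\ge\lambda_0(1-L\rho)\exp\left(-\frac{1-2\epsilon}{1-\epsilon}\log n\right)\ge\lambda_0(1-L\rho)\,n^{\epsilon-1}.$$
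Thus $y\ge\epsilon n^{1-h+\epsilon}$. As $y\le(\log n/n)^{h-1}$, this is impossible for large $n$, whatever the value of $k$.

Hence $\Pr(v\in I)=\rho$ for every vertex $v$, and $\rho|G|=\E|I|\le n-1$. That is,
$$|G|\le hk(n-1)+\frac{1+\epsilon}{1-2\epsilon}\cdot\frac{n^h}{(\log n)^{h-1}}.$$
Since $\epsilon$ is arbitrary, Theorem \ref{all} follows. \hfill$\blacksquare$

\section{Concluding Remark}

Theorem \ref{fan} determines $k_0(n,K_2)$ only up to a constant factor. Our constant is large because the proof samples $t$ times as many vertices as it finally needs. By \eqref{obstruction}, a bound $k_0(n,K_2)\le(1/2-\epsilon)n/\log n$ would improve Shearer's bound on $r(K_n,K_3)$ and disprove the conjecture of Li and Rousseau, which we do not settle. So $1/2+o(1)$ is the natural next target for the constant. More generally, we do not know whether \eqref{obstruction} is sharp up to a constant factor for every fixed graph $H$.

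\end{document}
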